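\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,mathtools}
\usepackage{libertine}
\usepackage[libertine]{newtxmath}
\usepackage{microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalise,nameinlink,noabbrev]{cleveref}
\Crefformat{equation}{#2(#1)#3}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\title{The Generalized Tuza Conjecture for\\ Partite Hypergraphs of Large Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Suppose that an $r$-uniform hypergraph has at most $\nu$ edges no two of which share $r-1$ vertices. Aharoni and Zerbib, extending Tuza's conjecture on triangles, conjectured that there are $\lceil(r+1)/2\rceil\,\nu$ sets of $r-1$ vertices such that every edge contains one of them. We prove this for all $r$-partite hypergraphs when $r$ is large, with the constant $(r+1)/2$, and no constant below $r/2$ is possible. The same argument shows that $r$-partite hypergraphs of girth at least four have $\tau\le(1/2+o(1))\,r\nu$, so for large $r$ they satisfy Ryser's conjecture with about half of its constant. The key step is a convex bound on the probability that a random threshold set misses an edge, whose slopes also prescribe how to build a matching that pays for the set.
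\end{abstract}

\section{Introduction}

A matching in a hypergraph $H$ is a set of pairwise disjoint edges, and a transversal is a set of vertices meeting every edge. We write $\nu(H)$ for the largest size of a matching and $\tau(H)$ for the smallest size of a transversal. Given an $r$-uniform hypergraph $G$, form $\partial G$ by replacing each edge with the set of its $r$ subsets of size $r-1$. Then $\nu(\partial G)\le\tau(\partial G)\le r\nu(\partial G)$. If $G$ consists of the triangles of a graph, Tuza's conjecture~\cite{Tuza} states that $\tau(\partial G)\le2\nu(\partial G)$. Aharoni and Zerbib~\cite{AZ} conjectured that $\tau(\partial G)\le\lceil(r+1)/2\rceil\,\nu(\partial G)$ for every $r$-uniform $G$.

For triangles, Haxell's constant $66/23$~\cite{Haxell} was lowered by Yi~\cite{Yi}, then to $165/59$ by Wang~\cite{Wang}, and most recently to $8/3$~\cite{Third}. For general $r$, the progress concerns the fractional transversal number $\tau^*$ of $\partial G$. Wang~\cite{WangFrac} proved $\tau^*\le\frac{r+1}2\nu$, and Guruswami and Sandeep~\cite{GS} proved $\tau\le(r/2+O(\sqrt{r\log r}))\,\tau^*$. The product of these constants exceeds the trivial constant $r$. For $r$-partite $G$, the case $r=2$ is K\H{o}nig's theorem and the case $r=3$ follows from a theorem of Aharoni~\cite{Aharoni}, with a slightly better constant in~\cite{HK,AZ}. We know of no earlier bound $cr$ with $c<1$ for large $r$, even in the partite case. We settle that case.

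\begin{theorem}\label{thm:main}
If $r$ is sufficiently large, then every finite $r$-partite $r$-uniform hypergraph $G$ satisfies
\[
 \tau(\partial G)\le\frac{r+1}{2}\,\nu(\partial G).
\]
\end{theorem}

This is an $r$-dimensional form of K\H{o}nig's theorem: a finite subset of $\mathbb Z^r$ that holds at most $\nu$ nonattacking rooks lies on at most $\frac{r+1}2\nu$ axis-parallel lines. The constant is within $1/2$ of the optimum, as we show at the end of the paper.

The proof uses only that $\partial G$ is $r$-partite and has few short cycles. A hypergraph has \emph{girth at least four} if any two edges share at most one vertex and any three pairwise intersecting edges have a common vertex. We call it \emph{$\kappa$-sparse} if, in addition, at most $\kappa$ edges meet both of any two disjoint edges. For example, hypergraphs of Berge girth at least five are $1$-sparse.

\begin{theorem}\label{thm:girth}
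Let $r$ be sufficiently large, and let $H$ be a finite $r$-partite $r$-uniform hypergraph of girth at least four. Then
\[
 \tau(H)\le\Big(\frac12+O\Big(\frac{\log\log r}{\log r}\Big)\Big)\,r\,\nu(H).
\]
If $H$ is $r^{1/4}$-sparse, then $\tau(H)\le\frac{r+1}2\,\nu(H)$.
\end{theorem}

Ryser's conjecture~\cite{Henderson} asserts that $\tau\le(r-1)\nu$ in $r$-partite $r$-uniform hypergraphs. It holds for $r=3$~\cite{Aharoni} and was recently disproved for infinitely many $r$~\cite{OpenAI}. \Cref{thm:girth} proves it for large $r$ and girth at least four, where it shows that Lov\'asz's bound $\tau\le(r/2)\tau^*$~\cite{Lovasz} remains asymptotically true with $\nu$ in place of $\tau^*$. Truncated projective planes, whose edges pairwise share one vertex and which have $\tau=r-1$, show that triangles must be excluded for this. Our argument needs both a very large $r$ and the partition. It does not settle the conjecture of Aharoni and Zerbib in general, and it does not improve the constant for triangles in graphs.

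Like one of the transversals in~\cite{Wang}, ours is a random set to which we add a vertex for each edge it misses. Give every vertex $v$ a label $y_v\ge0$, give the $r$ parts nearly equally spaced thresholds in $[0,1]$ in a random order, and select each vertex whose label reaches the threshold of its part. Thresholds with a nearly constant sum go back to Lov\'asz~\cite{Lovasz,AHK}, but we do not require the labels to form a fractional transversal. Instead, we bound the probability of missing an edge $e$ by a convex penalty $f(y_e)$ and minimize $\sum_vy_v+\sum_ef(y_e)$. The penalty is designed so that, wherever it is positive, its slopes $-c_i$ satisfy $\sum_i(y_i+f/c_i)\le R$, where $R$ is close to $(r+1)/2$ (\Cref{lem:pieces}). By the Cauchy--Schwarz inequality, consuming edges at rates proportional to their penalties then lowers the minimum by at most about $R$ per edge.

This consumption is a deterministic model of the random greedy algorithm, or nibble~\cite{Rodl}. To obtain an actual matching, we assign a value to each short schedule of consumption, take the most valuable schedule, and delete one of its first edges together with all edges meeting it. The value drops by barely more than $1$ (\Cref{lem:delete}). Induction by such deletions is Shearer's method~\cite{Shearer}, and versions of it with auxiliary weights appear in~\cite{MS,DDMNS}. \Cref{sec:penalty} defines the penalty and analyzes the thresholds, \Cref{sec:matching} builds the matching, and \Cref{sec:bounds} proves the theorems.

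\section{Thresholds and Penalties}\label{sec:penalty}

Throughout, $r$ is sufficiently large, logarithms are natural, and $C$ denotes an absolute constant that may change between occurrences. This section defines the penalty and proves two lemmas about it: the inequalities for its slopes (\Cref{lem:pieces}) and the bound on the probability of missing an edge (\Cref{lem:round}).

The penalty has three parameters, which are chosen in \Cref{sec:bounds}. They are numbers $R\in[r/2,r]$ and $\alpha_0\in(0,r]$, and a continuous nonincreasing function $m\colon[0,\infty)\to(0,r]$ such that $m(\gamma)\sqrt{1+\gamma}$ is nondecreasing. For $\gamma\ge0$ and $1\le j\le r$, put
\[
 m_j(\gamma)=\max\{j,m(\gamma)\},\qquad w_j(\gamma)=\gamma+\frac r{m_j(\gamma)}.
\]
Then
\begin{equation}
 1+\gamma\le w_j(\gamma)\le\frac{(1+\gamma)r}{j}
 \qquad\text{and}\qquad
 \frac{r+1}{2(1+\gamma)}\le\sum_j\frac1{w_j(\gamma)}\le\frac r{1+\gamma}.\label{eq:w}
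\end{equation}
Let $\gamma_0=100(\log r)/r$. Let $\Lambda(\gamma)$ be $(1+1/\log r)\sum_j1/w_j(\gamma)$ for $\gamma\le\gamma_0$ and $\sum_j1/w_j(\gamma)$ for $\gamma>\gamma_0$, and define
\[
 \alpha(\gamma)=\alpha_0\exp\Big(-\int_0^\gamma\Lambda\Big),\qquad
 \Pi(\gamma)=\prod_{j=1}^r\Big(1+\frac{\gamma j}r\Big),\qquad
 D(\gamma)=\int_0^\gamma\sum_j\frac{m_j(\gamma')-j}{r}\,d\gamma'.
\]
We have $0\le1/w_j-j/(r+\gamma j)\le(m_j-j)/r$, and the factor $1+1/\log r$ adds at most $100$ to the integral of $\Lambda$. Hence
\begin{equation}
 \exp\big(-100-D(\gamma)\big)\,\frac{\alpha_0}{\Pi(\gamma)}\le\alpha(\gamma)\le\frac{\alpha_0}{\Pi(\gamma)}.\label{eq:alpha}
\end{equation}

A \emph{piece} is the zero function on $\mathbb R^r$ or one of the affine functions
\[
 q_{\gamma,\pi}(y)=\alpha(\gamma)\Big(\gamma R-\sum_jw_j(\gamma)\,y_{\pi(j)}\Big),
\]
where $\gamma\ge0$ and $\pi$ is a permutation. The piece $q_{\gamma,\pi}$ is \emph{heavy} if $\gamma\le\gamma_0$. All other pieces, including zero, are \emph{light}. The coefficients tend to zero as $\gamma\to\infty$, so the pieces form a compact family. The \emph{penalty} $f$ is their pointwise maximum. It is convex, symmetric and nonnegative. A piece $q$ is \emph{active} at $y$ if $q(y)=f(y)$. For a convex combination $q$ of pieces, we write $q(y)=q(0)-\sum_ic_iy_i$, where $c_i\ge0$.

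For $y\in[0,\infty)^r$ with sorted coordinates $y_{(1)}\le\dots\le y_{(r)}$, put
\[
 s=R-\sum_iy_i,\qquad L(\gamma)=\sum_j\frac{r\,y_{(j)}}{m_j(\gamma)},\qquad b(\gamma)=\gamma s-L(\gamma).
\]
By the rearrangement inequality, $\max_\pi q_{\gamma,\pi}(y)=\alpha(\gamma)b(\gamma)$.

\begin{lemma}\label{lem:pieces}
Let $y\in[0,\infty)^r$.
\begin{enumerate}
\item[(a)] Every convex combination $q$ of pieces satisfies $q(0)\le2\alpha_0$, $q(0)\le rc_i$ and $c_i\le rc_{i'}$ for all $i,i'$. If its pieces are light, then $q(0)\le r^{-30}$ and $c_i\le r^{-30}$.
\item[(b)] If $b(\gamma)\ge0$, then $f(y)\ge\alpha(\gamma)/30$. In particular, $f(0)>0$.
\item[(c)] Let $q$ be a convex combination of pieces active at $y$, with total weight $\theta$ on heavy pieces. If $f(y)=0$, then $q=0$. Otherwise $f(y)\le2c_i$ for all $i$, and
\[
 \sum_i\Big(y_i+\frac{f(y)}{c_i}\Big)\le R-\frac{\theta r}{5\log r}.
\]
The heavy pieces contribute at most $\theta\min\{2\alpha_0,\,f(y)\log^2r\}$ to $q(0)$.
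\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (a) for a single piece $q_{\gamma,\pi}$. The first claims follow from \Cref{eq:w}, \Cref{eq:alpha} and $\Pi(\gamma)\ge1+\gamma r/2$. If $\gamma>\gamma_0$, then
\[
 c_i\le\frac{\alpha_0r(1+\gamma)}{\Pi(\gamma)}\le r^2\prod_{j<r}\Big(1+\frac{\gamma_0j}r\Big)^{-1}=r^{-48+o(1)},
\]
and $q(0)\le rc_i$.

For (b), note that $\gamma s\ge L(\gamma)\ge\sum_iy_i=R-s$, so $(1+\gamma)s\ge R$. Put $\gamma'=\gamma+(1+\gamma)/r$. Since $m_j(\gamma)\sqrt{1+\gamma}$ is nondecreasing,
\[
 L(\gamma')\le\Big(1+\frac1{2r}\Big)L(\gamma)\le L(\gamma)+\frac{\gamma s}{2r}.
\]
Thus $b(\gamma')\ge(1+\gamma)s/(2r)\ge1/4$. By \Cref{eq:w}, $\alpha(\gamma')\ge\exp(-2)\alpha(\gamma)$, so $f(y)\ge\alpha(\gamma')b(\gamma')\ge\alpha(\gamma)/30$.

For (c), let $q_{\gamma,\pi}$ be active at $y$. Then $f(y)=\alpha(\gamma)b(\gamma)$, so $b(\gamma)\ge0$. By (b), $f(y)>0$, and therefore $\gamma>0$. This proves the claim for $f(y)=0$. Since $L$ is nondecreasing, every $\gamma'<\gamma$ satisfies
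\[
 \alpha(\gamma')\big(\gamma's-L(\gamma)\big)\le\alpha(\gamma')b(\gamma')\le\alpha(\gamma)\big(\gamma s-L(\gamma)\big).
\]
Taking the left derivative at $\gamma$ gives $b(\gamma)\le s/\Lambda(\gamma)$. The ratios $f(y)/c_i$ of this piece are the numbers $b(\gamma)/w_j(\gamma)$. By \Cref{eq:w}, each is at most $2$. Their sum is at most $s$, and at most $s/(1+1/\log r)$ if the piece is heavy. In the heavy case $s\ge R/(1+\gamma_0)$, so the sum is at most $s-r/(5\log r)$, and (b) gives $q_{\gamma,\pi}(0)=\alpha(\gamma)\gamma R\le30\gamma_0rf(y)\le f(y)\log^2r$. This proves (c) for a single piece. The general case follows from the convexity of $1/c_i$.
\end{proof}

We now define the thresholds. Let $\rho$ be a uniformly random permutation of $\{1,\dots,r\}$. Independently, let $U_1,\dots,U_r$ be independent and uniform in $[0,1]$, conditioned on the event that exactly one of $U_1,U_2$ exceeds $\frac12$. Put $\xi_i=(\rho(i)-U_i)/r$. The conditioning does not change the distribution of any single $U_i$, so each $\xi_i$ is uniform in $[0,1]$. It ensures that $\sum_i\xi_i\le\frac{r+1}2-\frac1{2r}$.

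\begin{lemma}\label{lem:round}
Suppose that $R\ge\frac{r+1}2-r^{-3}$. For every $y\in[0,\infty)^r$ there is $\gamma\in[0,3r^3]$ such that
\[
 \Pr(\xi_i>y_i\text{ for all }i)\le\frac{Cf(y)}{\alpha_0}\,
 \max\Big\{1,\frac r{(1+\gamma)m(\gamma)}\Big\}\,
 \exp\Big(D(\gamma)+\gamma\Big(\frac{r+1}2-R\Big)\Big).
\]
\end{lemma}

\begin{proof}
We may assume that the probability is positive. Then $\sum_iy_i<\frac{r+1}2-\frac1{2r}$, so $s\ge1/(3r)$ and $L\le r^2$. Hence $b(\gamma)=0$ for some $\gamma\in[0,3r^3]$, which we fix. Dropping the conditioning on $U_1,U_2$ costs a factor of at most $2$. Let $P$ be the probability without it.

Relabel so that the numbers $a_j=ry_j$ are nondecreasing. The event requires $\rho(j)>\lfloor a_j+U_j\rfloor$ for all $j$. For integers $0\le a'_1\le\dots\le a'_r$, the number of permutations with $\rho(j)>a'_j$ for all $j$ is $\prod_j\max\{j-a'_j,0\}$. Group the indices into \emph{cells} on which $\lfloor a_j\rfloor$ is constant. Consider a cell $\{n+1,\dots,n'\}$ with integer part $k$ and mean fractional part $u$. Since $P>0$, we have $k\le n$. If $i$ of its members are rounded up, the cell contributes the factor $(n'-k-i)\prod_{n<j<n'}(j-k)$. The cells are independent, so $r!\,P$ is the product over the cells of
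\[
 Z=\big((1-u)(n'-k)+u(n-k)\big)\prod_{n<j<n'}(j-k).
\]

Put $d_j=j/(1+\gamma j/r)$ and $\psi_j(x)=\log d_j+x/d_j-1$. Then $\psi_j$ is affine and $\psi_j(x)\ge\log x$. Bound $\log(j-k)$ by $(1-u)\psi_j(j-k)+u\psi_{j+1}(j-k)$, and bound the logarithm of the first factor of $Z$ by $(1-u)\psi_{n'}(n'-k)+u\psi_{n'}(n-k)$. As $d_j$ is increasing and $n-k\ge0$, we have $\psi_{n'}(n-k)\le\psi_{n+1}(n-k)+\log(d_{n'}/d_{n+1})$. Together with $\log(d_{j+1}/d_j)\le1/(j(1+\gamma j/r))$, this gives
\[
 \log Z\le\sum_{j=n+1}^{n'}\Big(\psi_j(j-k-u)+\frac{u}{j(1+\gamma j/r)}\Big).
\]
Let $\bar a_j=k+u$ and $u_j=u$ for $j$ in this cell. Summing over the cells and subtracting $\log r!$ yields
\[
 \log P\le-\log\Pi(\gamma)+\gamma\Big(\frac{r+1}2-\sum_iy_i\Big)-\sum_j\frac1j\Big(\bar a_j-\frac{u_j}{1+\gamma j/r}\Big).
\]
The terms of the last sum are nonnegative, so we may replace $1/j$ by $1/m_j$. Chebyshev's sum inequality within each cell gives $\sum_j\bar a_j/m_j\ge\sum_ja_j/m_j=L(\gamma)=\gamma s$. Hence
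\[
 \log P\le-\log\Pi(\gamma)+\gamma\Big(\frac{r+1}2-R\Big)+\sum_j\frac1{m_j(1+\gamma j/r)}.
\]
Put $M=r/(1+\gamma)$, so that $1+\gamma j/r\ge j/M$. In the last sum, the indices $j\le m(\gamma)$ contribute at most $1$, those with $m(\gamma)<j\le M$ at most $1+\log\max\{1,M/m(\gamma)\}$, and those with $j>M$ at most $\sum_{j>M}M/j^2\le2$. Finally, \Cref{eq:alpha} and \Cref{lem:pieces}(b) give $1/\Pi(\gamma)\le C\exp(D(\gamma))f(y)/\alpha_0$.
\end{proof}

\section{Matchings from Penalties}\label{sec:matching}

Let $H$ be a finite $\kappa$-sparse $r$-uniform hypergraph on a vertex set $V$, where
\begin{equation}
 r^{1/8}\le\kappa\le r\qquad\text{and}\qquad\kappa\alpha_0\le\frac r{\log^7r}.\label{eq:kappa}
\end{equation}
The partition plays no role in this section. For $y\in[0,\infty)^V$, we write $y_e$ for the restriction of $y$ to an edge $e$. Our goal is \Cref{lem:transfer}, which gives labels with $\sum_vy_v+\sum_ef(y_e)\le(R+r^{-3})\nu(H)$.

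For $p\in[0,1]^V$ and $S\subseteq V$, let $p_S=\prod_{v\in S}p_v$. We think of $p_v$ as the fraction of $v$ that is still unused. Put $\varphi(t)=t+r^{-6}t^2$ and
\[
 \Phi(y,p)=\sum_vp_v\varphi(y_v)+\sum_ep_ef(y_e),\qquad\Psi(p)=\min_{y\ge0}\Phi(y,p).
\]
Let $f^\circ$ be the maximum of the light pieces, and define $\Phi^\circ$ and $\Psi^\circ$ in the same way from $f^\circ$. Both $\Psi$ and $\Psi^\circ$ are nondecreasing, and $\Psi^\circ\le\Psi$. Setting $p_v=0$ has the same effect as deleting $v$ and the edges containing it.

Let $p$ have positive coordinates. By strict convexity, the minimizer $y$ is unique. The subgradients of a maximum of a compact family of affine functions are the convex combinations of the active gradients. So for each edge $e$ there is a convex combination $q_e$ of pieces active at $y_e$, with coefficients $c_{e,v}$, such that
\begin{equation}
 k_v\coloneqq\sum_{e\ni v}c_{e,v}\,p_{e-v}\le\varphi'(y_v),\qquad\text{with equality if }y_v>0.\label{eq:kkt}
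\end{equation}
If $y_v>0$, then a nonzero piece is active at $y_e$ for some $e\ni v$. Its value is nonnegative, so $y_v\le R$. Hence $k_v\le1+2r^{-5}$ for all $v$. Moreover, \Cref{eq:kkt} gives
\begin{equation}
 \varphi(t)-\varphi(y_v)\ge k_v(t-y_v)+r^{-6}(t-y_v)^2\qquad\text{for all }t\ge0.\label{eq:strong}
\end{equation}
The minimizer is unique and bounded, so $\Psi$ is continuously differentiable at $p$, with gradient $\nabla_p\Phi(y,p)\ge0$. All of this also holds for $\Psi^\circ$, with light pieces only. The first lemma shows that $\Psi^\circ$ is almost linear under local changes.

\begin{lemma}\label{lem:stable}
Let $p\in[\frac12,1]^V$ and $p'=p+\delta\in[0,1]^V$, with $\|\delta\|_1\le r^2$. Then
\[
 \Psi^\circ(p')\ge\Psi^\circ(p)+\langle\nabla\Psi^\circ(p),\delta\rangle-r^{-20}\|\delta\|_1^2.
\]
\end{lemma}

\begin{proof}
Take $y$, $q_e$ and $k_v$ for $\Psi^\circ$ at $p$, and put $k'_v=\sum_{e\ni v}c_{e,v}p'_{e-v}$. For every $y'\ge0$, the inequality $f^\circ\ge q_e$ and \Cref{eq:strong} give
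\begin{align*}
 \Phi^\circ(y',p')-\Phi^\circ(y,p')&\ge\sum_vp'_v\big(\varphi(y'_v)-\varphi(y_v)-k'_v(y'_v-y_v)\big)\\
 &\ge-\frac{r^6}4\sum_v(k'_v-k_v)^2.
\end{align*}
By Taylor's formula, $p'_S-p_S$ differs from $\sum_{u\in S}p_{S-u}\delta_u$ by at most the sum of $|\delta_u\delta_{u'}|$ over the pairs in $S$. Each pair lies in at most one edge, and $f^\circ(y_e)\le r^{-30}$. Therefore
\[
 \Phi^\circ(y,p')\ge\Psi^\circ(p)+\langle\nabla\Psi^\circ(p),\delta\rangle-r^{-30}\|\delta\|_1^2.
\]
The sets $e-v$ with $e\ni v$ are disjoint, so $|k'_v-k_v|\le r^{-30}\|\delta\|_1$. Using Taylor's formula again, together with $c_{e,v}\le rc_{e,u}$ and $p_{e-u-v}\le2p_{e-u}$, we get
\[
 \sum_v|k'_v-k_v|\le2r^2\sum_uk_u|\delta_u|+r^{-29}\|\delta\|_1^2\le5r^2\|\delta\|_1.
\]
Thus $\sum_v(k'_v-k_v)^2\le5r^{-28}\|\delta\|_1^2$, and the lemma follows.
\end{proof}

We next define schedules and their values. Put
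\[
 T=\lceil\log^5r\rceil,\quad\beta=\frac T{T-1},\quad A=2\kappa T,\quad B=\log^2r,\quad R_1=R+6r^{-4},\quad\omega(\ell)=T^9\ell^{10}.
\]
Write $g\sim e$ if $g$ and $e$ are distinct intersecting edges. A \emph{schedule} $x$ assigns a number $x_{e,t}\ge0$ to each edge $e$ and each \emph{stage} $t\in\{1,\dots,T\}$. We put
\[
 x_{e,\le t}=\sum_{t'\le t}x_{e,t'},\qquad x_e=x_{e,\le T},\qquad\ell_v=\sum_{e\ni v}x_e,\qquad E_{e,t}=\exp\Big(\beta\sum_{g\sim e}x_{g,\le t}\Big),
\]
and require $\ell_v\le\frac12$ for all $v$. The \emph{value} of $x$ is
\[
 J_H(x)=\sum_ex_e-A\sum_{e,t}x_{e,t}^2(E_{e,t}-1)-B\sum_ex_e^2-\sum_v\omega(\ell_v)+\frac{\Psi^\circ(\one-\ell)}{R_1}.
\]
The first term is the amount of edges consumed, the next three are its \emph{charges}, and the last accounts for what remains. The schedules form a compact set, so $J_H$ has a maximum $J^*(H)$.

\begin{lemma}\label{lem:schedule}
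If $H$ has an edge, then $R_1J^*(H)>\Psi(\one)$.
\end{lemma}

\begin{proof}
We consume edges in small steps, and stop at a moment when passing from $\Psi$ to $\Psi^\circ$ loses little. Let $N$ be an integer that is large in terms of $H$, and put $\iota=1/(rN)$. Each stage consists of $N$ steps. Start with $x=0$, and let $p=\one-\ell$ throughout. In a step, take $y$, $q_e$ and $k_v$ for $\Psi$ at $p$, write $f_e=f(y_e)$, and let $\theta_e$ be the weight of the heavy pieces in $q_e$. Define
\[
 \lambda_e=p_e\big(f_e+r^{-6}q_e(0)\big),\qquad\lambda=\sum_e\lambda_e,\qquad\mu=\sum_e\theta_ep_ef_e,
\]
and add $\iota\lambda_e$ to $x_{e,t}$ for every $e$, where $t$ is the current stage. By \Cref{lem:pieces}, $\sum_{e\ni v}\lambda_e\le(2+r^{-5})p_vk_v\le3$. So a stage adds at most $3/r$ to each $\ell_v$, and $\ell_v\le3T/r$ at all times.

We first bound the decrease of $\Psi$ in a step. We have $\partial\Psi/\partial p_v=\varphi(y_v)+\eta_v$, where $\eta_v=\sum_{e\ni v}p_{e-v}f_e$. Edges with $f_e=0$ have $q_e=0$ and $\lambda_e=0$, and we omit them. The Cauchy--Schwarz inequality gives
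\[
 p_v\eta_v^2\le k_v\sum_{e\ni v}\frac{p_ef_e^2}{c_{e,v}}.
\]
Since $q_e(0)\le rc_{e,v}$ and $\sum_vp_v\eta_v\le r\lambda$, we also have
\[
 \sum_e\lambda_e\sum_{v\in e}\eta_v\le\sum_vp_v\eta_v^2+r^{-5}\sum_vp_vk_v\eta_v\le\sum_vp_v\eta_v^2+2r^{-4}\lambda.
\]
Combining these with $\varphi(y_v)\le(1+r^{-5})y_v$ and \Cref{lem:pieces}(c), we obtain
\begin{align*}
 \sum_e\lambda_e\sum_{v\in e}\frac{\partial\Psi}{\partial p_v}
 &\le(1+2r^{-5})\sum_e\sum_{v\in e}\Big(\lambda_ey_v+\frac{p_ef_e^2}{c_{e,v}}\Big)+2r^{-4}\lambda\\
 &\le(R+4r^{-4})\lambda-\frac{r\mu}{5\log r}.
\end{align*}
Choose $N$ so large that each partial derivative of $\Psi$ varies by at most $r^{-5}$ during a step. Then the step lowers $\Psi$ by at most $\iota(R_1\lambda-\sigma)$, where
\[
 \sigma=r^{-4}\lambda+\frac{r\mu}{5\log r}.
\]
Let $S_n$ be the sum of $\iota\sigma$ over the first $n$ steps. After these steps,
\begin{equation}
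 R_1\sum_ex_e+\Psi(p)\ge\Psi(\one)+S_n.\label{eq:gain}
\end{equation}

Let $\mu_n$ be the value of $\mu$ at the point reached after $n$ steps. We claim that $\mu_n\log^2r\le S_n/4$ for some $n\in\{1,\dots,NT\}$. By \Cref{eq:kkt}, at every point
\[
 \sum_ep_eq_e(0)=\sum_ep_ef_e+\sum_vp_vy_v\varphi'(y_v)\ge\Psi(p),
\]
so $\lambda\ge r^{-6}\Psi(p)$. Let $\Psi_*$ be the value of $\Psi$ after $NT$ steps, which is positive because $f(0)>0$. Then $S_N\ge r^{-11}\Psi_*$. If the claim fails, then $S_{n+1}\ge(1+1/(20N\log^3r))S_n$ for $1\le n<NT$, and so
\[
 4\Psi_*\log^2r\ge4\mu_{NT}\log^2r>S_{NT}\ge r^{-11}\Psi_*\exp\Big(\frac{T-1}{40\log^3r}\Big).
\]
This is false for large $r$. We stop after $n$ steps, with $n$ as in the claim, and let $x$ be the resulting schedule. Note that $S_n>0$.

At the final point, removing the heavy pieces from $q_e$ and using \Cref{lem:pieces}(c) shows that $f^\circ\ge q_e-\theta_ef_e\log^2r$ on $[0,\infty)^e$. By \Cref{eq:strong}, the function $\sum_vp_v\varphi(y'_v)+\sum_ep_eq_e(y'_e)$ is minimized over $y'\ge0$ at $y'=y$, where it equals $\Psi(p)$. Hence
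\begin{equation}
 \Psi^\circ(p)\ge\Psi(p)-\mu_n\log^2r\ge\Psi(p)-S_n/4.\label{eq:cap}
\end{equation}

It remains to bound the charges. At any step of stage $t$, the sum $\sum_{g\sim e}x_{g,\le t}$ for the final schedule is at most $3+\sum_{v\in e}(1-p_v)$ and at most $3T$. So $E_{e,t}\le C/p_e$ at that step. A stage has total length $1/r$, so the Cauchy--Schwarz inequality gives
\[
 \sum_{e,t}x_{e,t}^2E_{e,t}\le\frac Cr\sum_{\text{steps}}\iota\sum_e\frac{\lambda_e^2}{p_e}.
\]
Put $\zeta_e=\theta_e\min\{2\alpha_0,f_e\log^2r\}$. By \Cref{lem:pieces}, $\lambda_e/p_e\le2q_e(0)\le2\zeta_e+2r^{-30}$, and $q_e(0)\le2\alpha_0$ gives $\lambda_e\zeta_e\le3\alpha_0\theta_ep_ef_e$. Thus $\sum_e\lambda_e^2/p_e\le6\alpha_0\mu+2r^{-30}\lambda$. Moreover, $Bx_e^2\le A\sum_tx_{e,t}^2$, and $\omega(\ell_v)\le(3T^2/r)^9\ell_v\le r^{-8}\ell_v$. So $R_1$ times the total charge is at most
\[
 C\sum_{\text{steps}}\iota\big(A\alpha_0\mu+r^{-6}\lambda\big).
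\]
By \Cref{eq:kappa}, $A\alpha_0\le4r/\log^2r$, so this is at most $S_n/2$. With \Cref{eq:gain} and \Cref{eq:cap}, we get $R_1J_H(x)\ge\Psi(\one)+S_n/4$.
\end{proof}

\begin{lemma}\label{lem:delete}
If $H$ has an edge, then it has an edge $e$ such that the hypergraph $H'$ obtained by deleting the vertices of $e$ and all edges meeting $e$ satisfies $J^*(H)\le J^*(H')+1+r^{-10}$.
\end{lemma}

\begin{proof}
Let $x$ maximize $J_H$. Since $R_1J_H(0)=\Psi^\circ(\one)\le\Psi(\one)$, \Cref{lem:schedule} shows that $x\ne0$. Put $p=\one-\ell$, $z=\nabla\Psi^\circ(p)/R_1\ge0$ and $P_{g,t}=Ax_{g,t}^2E_{g,t}$. Whenever $x_{h,t}>0$, we have
\begin{equation}
 1=2Ax_{h,t}(E_{h,t}-1)+2Bx_h+\sum_{v\in h}\big(z_v+\omega'(\ell_v)\big)+\beta\sum_{g\sim h}\sum_{t'\ge t}P_{g,t'}.\label{eq:stationary}
\end{equation}
Indeed, the left side minus the right side is $\partial J_H/\partial x_{h,t}$. This is nonnegative, because $x_{h,t}$ can be decreased. All terms on the right are nonnegative, so $\omega'(\ell_v)\le1$, and hence $\ell_v\le1/T$ for every vertex $v$. Thus $x_{h,t}$ can also be increased, which gives equality.

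Let $t_0$ be the first stage in which $x$ is nonzero, and choose $e$ with $x_{e,t_0}>0$. Let $\N$ consist of $e$ and all edges meeting it. The restriction $x'$ of $x$ to the edges outside $\N$ is a schedule for $H'$. Put
\[
 \Delta_v=\sum_{h\in\N,\,h\ni v}x_h,\qquad W_{g,t}=\sum_{h\in\N,\,h\sim g}x_{h,\le t}.
\]
The last term of $J_{H'}(x')$ is $\Psi^\circ(p')/R_1$, where $p'_v=0$ for $v\in e$ and $p'_v=p_v+\Delta_v$ otherwise. Since $\|p'-p\|_1\le r+r^2/T\le r^2$, \Cref{lem:stable} gives
\begin{align*}
 J_H(x)-J_{H'}(x')\le{}&\sum_{h\in\N}\Big(x_h-Bx_h^2-A\sum_tx_{h,t}^2(E_{h,t}-1)\Big)-\sum_{g\notin\N}\sum_tP_{g,t}\big(1-\exp(-\beta W_{g,t})\big)\\
 &-\sum_v\big(\omega(\ell_v)-\omega(\ell_v-\Delta_v)\big)+\sum_{v\in e}z_v(1-\ell_v)-\sum_{v\notin e}z_v\Delta_v+r^{-16}.
\end{align*}
Multiply \Cref{eq:stationary} by $x_{h,t}$ and sum over $h\in\N$ and all $t$. This yields
\[
 \sum_{h\in\N}x_h=2\sum_{h\in\N}\Big(Bx_h^2+A\sum_tx_{h,t}^2(E_{h,t}-1)\Big)+\sum_v\big(z_v+\omega'(\ell_v)\big)\Delta_v+\beta\sum_{g,t}P_{g,t}W_{g,t}.
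\]
We substitute this identity. For $v\in e$, we use $\Delta_v=\ell_v\le1$. For $v\notin e$ and $g\notin\N$, we expand $\omega$ and the exponential to second order, and the linear terms cancel. The result is
\begin{equation}
 J_H(x)-J_{H'}(x')\le\sum_{v\in e}\big(z_v+\omega'(\ell_v)\big)+\sum_{h\in\N}K_h+Q+r^{-16},\label{eq:loss}
\end{equation}
where
\begin{align*}
 K_h&=Bx_h^2+\sum_t\big(P_{h,t}(1+\beta W_{h,t})-Ax_{h,t}^2\big),\\
 Q&=\frac12\sum_{v\notin e}\omega''(\ell_v)\Delta_v^2+\frac{\beta^2}2\sum_{g\notin\N}\sum_tP_{g,t}W_{g,t}^2.
\end{align*}

We bound $Q$ first. Since $H$ has girth at least four, each $v\notin e$ lies in at most one member of $\N$. If $x_h>0$, then \Cref{eq:stationary} gives $\sum_{v\in h}(T\ell_v)^9\le1$, so H\"older's inequality gives $\sum_{v\in h}\omega''(\ell_v)\le90Tr^{1/9}$. Each $g\notin\N$ meets at most $\kappa$ members of $\N$, so $W_{g,t}^2\le\kappa\sum_{h\in\N,\,h\sim g}x_{h,\le t}^2$. Applying \Cref{eq:stationary} at the first stage in which $h$ is used gives $\beta\sum_{g\sim h}\sum_tP_{g,t}x_{h,\le t}^2\le x_h^2$. Therefore
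\[
 Q\le\big(45Tr^{1/9}+\kappa\big)\sum_{h\sim e}x_h^2.
\]

Next, let $h\sim e$ meet $e$ in $v$. By the girth condition, every member of $\N$ meeting $h$ contains $v$. So $W_{h,t}\le\ell_v\le1/T$, and $1+\beta W_{h,t}\le\beta$. We also have $A\sum_tx_{h,t}^2\ge2\kappa x_h^2$, and $B+45Tr^{1/9}\le\kappa$ by \Cref{eq:kappa}. It follows that
\[
 Q+\sum_{h\sim e}K_h\le\beta\sum_{h\sim e}\sum_tP_{h,t}.
\]

Finally, $\beta W_{e,t}=\log E_{e,t}$. Write $E=E_{e,t}$, and note that $E(1+\log E)-1\le(E-1)(2+\log E)$. If $x_{e,t}>0$, then $2Ax_{e,t}(E-1)\le1$ by \Cref{eq:stationary}, so stage $t$ contributes at most $x_{e,t}(2+\log E)/2$ to the sum in $K_e$. This is at most $Bx_{e,t}$ if $E\le r^{20}$. Otherwise it is at most $r^{-19}$, because $x_{e,t}\le1/(E-1)$. Hence $K_e\le2Bx_e+Tr^{-19}$.

Since $P_{h,t}=0$ for $t<t_0$, the three estimates show that the right side of \Cref{eq:loss} exceeds the right side of \Cref{eq:stationary} for $(e,t_0)$ by at most $Tr^{-19}+r^{-16}$. So $J_H(x)-J_{H'}(x')\le1+r^{-10}$.
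\end{proof}

\begin{lemma}\label{lem:transfer}
There is $y\in[0,\infty)^V$ with $\sum_vy_v+\sum_ef(y_e)\le(R+r^{-3})\,\nu(H)$.
\end{lemma}

\begin{proof}
A hypergraph without edges has $J^*=0$. In \Cref{lem:delete}, $H'$ is $\kappa$-sparse and $\nu(H')\le\nu(H)-1$, so induction gives $J^*(H)\le(1+r^{-10})\nu(H)$. By \Cref{lem:schedule}, $\Psi(\one)\le R_1(1+r^{-10})\nu(H)\le(R+r^{-3})\nu(H)$. Since $\varphi(t)\ge t$, the minimizer for $\Psi(\one)$ is as required.
\end{proof}

\section{The Partite Bounds}\label{sec:bounds}

\begin{proof}[Proof of \Cref{thm:girth}]
Put $\nu=\nu(H)$. Given labels $y$, let $X$ be the random set that contains a vertex $v$ of the $i$th part if $y_v\ge\xi_i$. Then $\mathbb E|X|\le\sum_vy_v$, and \Cref{lem:round} bounds the probability that $X$ misses a given edge.

Suppose first that $H$ is $r^{1/4}$-sparse. Choose
\[
 \kappa=r^{1/4},\qquad\alpha_0=r^{2/3},\qquad m(\gamma)=\frac{r^{2/5}}{\sqrt{1+\gamma}},\qquad R=\frac{r+1}2-r^{-3}.
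\]
These values satisfy \Cref{eq:kappa}. The sum $\sum_j(m_j-j)$ is at most $m^2$ and vanishes for $\gamma\ge r^{4/5}$, so $D(\gamma)\le r^{-1/5}\log(1+r^{4/5})\le1$. For $\gamma\le3r^3$, \Cref{lem:round} therefore shows that $X$ misses $e$ with probability at most $Cr^{3/5-2/3}f(y_e)\le f(y_e)$. Take $y$ from \Cref{lem:transfer}, and add to $X$ one vertex of each missed edge. This gives a transversal of expected size at most $(R+r^{-3})\nu=\frac{r+1}2\nu$.

Now assume only that $H$ has girth at least four. If $e$ and $g$ are disjoint, then each vertex of $e$ lies in at most one edge meeting $g$, so $H$ is $r$-sparse. Choose
\[
 \kappa=r,\qquad\alpha_0=\frac1{\log^7r},\qquad m(\gamma)=\frac r{\log r},\qquad R=\sum_j\frac{m_j}r\le\frac{r+1}2+\frac r{\log^2r}.
\]
Again \Cref{eq:kappa} holds. Now $D(\gamma)=\gamma(R-\frac{r+1}2)$, so $X$ misses $e$ with probability at most $Cf(y_e)\log^8r$. With $y$ from \Cref{lem:transfer}, we have $\mathbb E|X|\le(R+1)\nu$, and the expected number of missed edges is at most $Cr\nu\log^8r$.

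We cover the missed edges greedily, always taking a vertex that lies in the largest number of remaining edges. The steps in which this number exceeds $\log^9r$ take at most $Cr\nu/\log r$ vertices in expectation. For the other steps, we use a theorem of Alon, Krivelevich and Sudakov~\cite{AKS}: if $2\le k\le\Delta^2$, a graph of maximum degree at most $\Delta$ in which every neighborhood spans at most $\Delta^2/k$ edges has chromatic number at most $C\Delta/\log k$. Suppose that the maximum degree of the remaining edges lies in $(d/2,d]$. Their intersection graph has maximum degree at most $rd$. By the girth condition, each neighborhood in it spans at most $rd^2=(rd)^2/r$ edges. Its color classes are matchings, so at most $C\nu rd/\log r$ edges remain. Thus at most $Cr\nu/\log r$ steps are made while the maximum degree lies in $(d/2,d]$. Summing over the powers of two $d\le2\log^9r$ gives $O(r\nu\log\log r/\log r)$ vertices, as required.
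\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
View the edges of $G$ as points in the product of its $r$ parts. The vertices of $\partial G$ are then axis-parallel lines, and their directions make $\partial G$ an $r$-partite hypergraph. Two edges of $\partial G$ meet exactly when their points differ in one coordinate, and then they share one line. Three points that pairwise differ in one coordinate lie on a common line. If two points differ in at least two coordinates, then at most two points differ from each of them in one coordinate. So $\partial G$ is $2$-sparse, and \Cref{thm:girth} applies.
\end{proof}

\begin{remark}
No constant below $r/2$ is valid in \Cref{thm:main}, and hence none is valid in \Cref{thm:girth}. Aharoni, Holzman and Krivelevich~\cite{AHK} showed that there are $r$-partite $r$-uniform hypergraphs $F$ with $\tau(F)/\tau^*(F)$ arbitrarily close to $r/2$. Fix one, and add isolated vertices so that every part has $k$ vertices. Label each line of $[n]^r$ in direction $i$ by a uniformly random vertex of the $i$th part of $F$, independently, and let $G$ consist of the points whose $r$ lines carry an edge of $F$. Pulling back a fractional transversal of $F$ shows that, with high probability, $\nu(\partial G)\le(\tau^*(F)/k+o(1))\,n^{r-1}$.

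For the lower bound, we use Tao's form of the hypergraph removal lemma~\cite{Tao}. For every $\varepsilon>0$ there is $K=K(r,\varepsilon)$ with the following property. If $Y_1,\dots,Y_r\subseteq[n]^r$ have empty intersection and $Y_i$ is a union of lines in direction $i$, then there are sets $Y'_1,\dots,Y'_r$ with empty intersection and $|Y_i\setminus Y'_i|\le\varepsilon n^r$, where $Y'_i$ is a Boolean combination of at most $K$ sets that each depend on at most $r-2$ coordinates, all different from the $i$th. Given a transversal of $\partial G$, let $Y_a$ be the union of the lines with label $a$ that are not in it. Apply the lemma to each edge of $F$, and let $Z_a$ be the union of the complements of the sets obtained for $a$. For every point, the vertices $a$ for which it lies in $Z_a$ form a transversal of $F$, so $\sum_a|Z_a|\ge\tau(F)n^r$. There are only $\exp(O(n^{r-2}))$ possibilities for $Z_a$. By Hoeffding's inequality, with high probability each of them contains $|Z_a|/(kn)+o(n^{r-1})$ lines with label $a$. All but $\varepsilon|E(F)|n^{r-1}$ of these lines are in the transversal. As $\varepsilon$ is arbitrary, $\tau(\partial G)\ge(\tau(F)/k-o(1))\,n^{r-1}$.
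\end{remark}

\end{document}
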